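\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[top=3.5cm, bottom=3cm, left=3.25cm, right=3.25cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{reminder}[theorem]{Reminder}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\qc}{qc}
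\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\title[Frobenius generation via generic splitting]{Frobenius generation for algebraic stacks\\ via generic splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short proof of the Lank--Peng theorem on Frobenius generation for bounded derived categories of algebraic stacks.
    The proof is one Noetherian induction, based on the observation that a high Frobenius map of a closed substack factors through the Frobenius pushforward of a perfect complex.
    It also shows that the number of iterates can be chosen independently of the support.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

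In characteristic $p>0$, pushing forward along a high power of Frobenius turns generators for perfect complexes into generators for the bounded derived category of coherent sheaves.
The existing proofs establish this over local rings and then globalize.
We give an argument that takes place directly on the scheme or stack.

\subsection{What is known}
\label{sec:intro_known}

Following \cite{BVdB03}, an object of a triangulated category is a \textit{classical generator} if no proper thick subcategory contains it.
Let $X$ be a Noetherian scheme over $\mathbb{F}_p$ with finite Frobenius morphism $F$, and let $G$ be a classical generator for $\Perf(X)$.
Ballard--Iyengar--Lank--Mukhopadhyay--Pollitz proved that $F^e_\ast G$ is a classical generator for $D^b_{\coh}(X)$ once $p^e$ exceeds the codepth of $X$ \cite[Theorem A]{BILMP26}.
They combine a nilpotence theorem for Koszul complexes over local rings with Stevenson's local-to-global principle \cite{Ste13}.

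For affine schemes, De Stefani--Jeffries--KC--N\'u\~nez-Betancourt recently simplified the local step \cite[Corollary C]{DJKN26}.
Their proof keeps the local-to-global principle.
It also needs a uniform bound on the spread of the local rings, which they derive from Hironaka's theory of normal flatness.

Lank--Peng defined $F$-finite algebraic stacks and proved Frobenius generation, with supports, for those that are Noetherian, concentrated, and have quasi-finite separated diagonal \cite[Theorems 1.1 and 6.13]{LP25}.
They start from a theorem on animated Koszul algebras \cite{BBST26} and a uniform bound on codepth.
They reach affine schemes through induction on dimension and Letz's local-to-global principle \cite{Let21}, glue in the Zariski topology using a theorem of Neeman \cite{Nee21}, and pass to stacks by \'etale d\'evissage \cite{HR18}.

\subsection{What we do}
\label{sec:intro_what_we_do}

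We reprove the theorem of Lank--Peng without these steps.

\subsubsection{Frobenius generation}

The result takes the following form.

\begin{theorem}
    \label{thm:main}
    Let $\cX$ be a concentrated Noetherian $F$-finite algebraic stack whose diagonal is quasi-finite and separated.
    There is an integer $e_0$ with the following property.
    For every closed subset $Z\subseteq|\cX|$, the category $\Perf_Z(\cX)$ has a classical generator, and every such generator $G$ satisfies
    \begin{displaymath}
        D^b_{\coh,Z}(\cX)=\langle \bR F^e_\ast G\rangle \quad\text{for all } e\geq e_0.
    \end{displaymath}
\end{theorem}

Let $\cZ$ be the reduced substack on a nonempty closed subset $Z$, and let $\cI$ be its ideal.
The proof has three parts:
\begin{itemize}
    \item (Factorization) The map $\cO_\cX\to\cO_\cZ$ factors through some $P\in\Perf_Z(\cX)$; in the affine case, a Koszul complex will do.
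    The map $\cO_\cX\to P$ kills a power of $\cI$.
    Hence, for $e\gg0$, the Frobenius map of $\cZ$ factors as
    \begin{displaymath}
        \cO_\cZ\longrightarrow \bR F^e_\ast P\longrightarrow F^e_\ast\cO_\cZ.
    \end{displaymath}
    \item (Splitting) This composite splits over a nonempty regular open substack $\cV\subseteq\cZ$ that does not depend on $e$.
    \item (Induction) By Noetherian induction, we may disregard complexes supported on $Z\setminus|\cV|$.
    Then $\cO_\cZ$ is a summand of $\bR F^e_\ast P$, and regularity of $\cV$ gives all other coherent sheaves on $\cZ$.
\end{itemize}

\begin{remark}
    \hfill
    \begin{enumerate}
        \item Beyond foundational material on stacks, we use Kunz's regularity criterion, the Thomason--Neeman localization theorem, and the compact generation theorem of Hall--Rydh.
        The last two do not involve Frobenius, and both are also inputs to \cite{LP25}.
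        The theorem of Hall--Rydh, whose own proof is by d\'evissage, is what supplies the object $G$ in the statement.
        We assume no result of \cite{LP25} and no case of Frobenius generation.
        \item Several ideas below have precedents.
        The factorization is a global variant of the local fact that a high Frobenius pushforward of the Koszul complex is defined over the residue field; see \cite[Theorem 6.2.2]{AIM06} and \cite{BILMP26,DJKN26}.
        The difference is that we control one morphism instead of a whole complex, and do so along all of $\cZ$ at once.
        Noetherian induction through regular open subsets is the usual way to show that generators exist \cite{IT19,ELS20,DLMP25}.
        We use the projection formula as in \cite{BILMP26,LP25}.
    \end{enumerate}
\end{remark}

\subsubsection{Bounding iterates}

In \cite[Theorem 1.1]{LP25}, the number of iterates may depend on $Z$, so Theorem~\ref{thm:main} is slightly stronger.
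Independence of $Z$ was known for Deligne--Mumford stacks, as a consequence of a separate numerical bound \cite[Proposition 1.4]{LP25}.
Our value of $e_0$ is described in Remark~\ref{rmk:iterates}.
We do not recover that numerical bound, or the codepth bound of \cite{BILMP26}.

\section{Preliminaries}
\label{sec:prelim}

Nothing in this section depends on the characteristic.

\subsection{Generation}
\label{sec:prelim_generation}

A strictly full triangulated subcategory $\cT$ of a triangulated category $\mathcal{D}$ is \textbf{thick} if it contains the direct summands of its objects.
In that case, $\cT$ is exactly the kernel of the Verdier quotient functor $\mathcal{D}\to\mathcal{D}/\cT$.
We write $\langle\mathcal{S}\rangle$ for the thick subcategory generated by a collection of objects $\mathcal{S}$.
Thus $G$ is a \textbf{classical generator} when $\langle G\rangle=\mathcal{D}$.

\subsection{Algebraic stacks}
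\label{sec:prelim_stacks}

Our conventions are those of \cite{Stacks} and \cite[\S1]{HR17}.
Fix a Noetherian algebraic stack $\cY$.

\subsubsection{Supports}

We use the categories $\Perf(\cY)\subseteq D^b_{\coh}(\cY)\subseteq D_{\qc}(\cY)$ of perfect complexes, complexes with bounded coherent cohomology, and complexes with quasi-coherent cohomology.
For $Z\subseteq|\cY|$ closed, a subscript $Z$ selects the objects that vanish on the complement of $Z$.
If $i\colon\cZ\to\cY$ is a closed immersion with image $Z$, then
\begin{equation}
    \label{eq:filtration}
    D^b_{\coh,Z}(\cY)=\langle i_\ast\coh(\cZ)\rangle.
\end{equation}
To see this, filter a complex by its truncations, and filter each cohomology sheaf by powers of the ideal of $\cZ$.
We usually omit $i_\ast$ in front of sheaves.

\subsubsection{Concentratedness}

The stack $\cY$ is \textbf{concentrated} if there is a $d$ such that $H^n(\cY,M)=0$ for all $n>d$ and all quasi-coherent $M$.
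Equivalently, the compact objects of $D_{\qc}(\cY)$ are exactly the perfect complexes \cite[Remark 4.6]{HR17}.
For the relative notion, see \cite[Definition 2.4]{HR17}.
A stack that is representable, quasi-compact, and quasi-separated over a concentrated stack is concentrated \cite[Lemma 2.5]{HR17}.
Derived pushforward along a concentrated morphism satisfies flat base change and the projection formula \cite[Theorem 2.6 and Corollary 4.12]{HR17}.

The next lemma is known; see \cite[Lemma 6.2]{DLMP25}.

\begin{lemma}
    \label{lem:unit_splits}
    Suppose $\cY$ is concentrated.
    If $f\colon U\to\cY$ is a finite flat surjection from an affine scheme, then $\cO_\cY\to f_\ast\cO_U$ splits.
\end{lemma}

\begin{proof}
    Put $\cA:=f_\ast\cO_U$.
    Evaluation at $1$ is a surjection of vector bundles $\cA^\vee\to\cO_\cY$; let $K$ be its kernel.
    For $n\geq1$, consider the exact sequence
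    \begin{displaymath}
        0\to K^{\otimes(n+1)}\to\cA^\vee\otimes K^{\otimes n}\to K^{\otimes n}\to0.
    \end{displaymath}
    The middle term is a quasi-coherent $\cA$-module.
    It is therefore pushed forward from $U$ and has no higher cohomology.
    So $H^1(\cY,K)\cong H^2(\cY,K^{\otimes2})\cong\cdots$, and these groups vanish because $\cY$ is concentrated.
    Hence $1$ lifts to a global section of $\cA^\vee$, which is the required retraction.
\end{proof}

\subsubsection{Perfect complexes}

We collect the facts we need about compact generation.

\begin{reminder}
    \label{rem:perfect}
    Suppose $\cY$ is concentrated with quasi-finite separated diagonal.
    Let $Z\subseteq|\cY|$ be closed, with open complement $\cU$.
    By \cite[Theorem A and Lemma 4.10]{HR17}, one perfect complex compactly generates $D_{\qc,Z}(\cY)$.
    Restriction to $\cU$ has a fully faithful right adjoint, so it identifies $D_{\qc}(\cU)$ with $D_{\qc}(\cY)/D_{\qc,Z}(\cY)$.
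    The general theory of compactly generated categories now gives:
    \begin{enumerate}
        \item\label{item:generator} The category $\Perf_Z(\cY)$ has a classical generator.
        Its classical generators are the compact generators of $D_{\qc,Z}(\cY)$ \cite[Tag 09SR]{Stacks}.
        \item\label{item:factor} Every morphism from a perfect complex to an object of $D_{\qc,Z}(\cY)$ factors through an object of $\Perf_Z(\cY)$ \cite[Theorem 4.3.3]{Nee01}.
        \item\label{item:lift} If $E\in D_{\qc}(\cY)$ is perfect on $\cU$, then there are $Q\in\Perf(\cY)$ and a morphism $Q\to E\oplus E[1]$ that is an isomorphism on $\cU$ \cite[Theorem 2.1]{Nee96}.
        \item\label{item:pullback} If $i\colon\cZ\to\cY$ is a closed immersion, then $\Perf(\cZ)=\langle\bL i^\ast\Perf(\cY)\rangle$.
        Indeed, $i_\ast$ is conservative, so $\bL i^\ast$ takes a compact generator to a compact generator.
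    \end{enumerate}
\end{reminder}

\section{Frobenius morphism}
\label{sec:frobenius}

We prove two lemmas, both of which are standard for schemes.
From now on, $\cX$ is as in Theorem~\ref{thm:main}.

\begin{reminder}
    \label{rem:frobenius}
    The \textbf{Frobenius morphism} $F=F_\cY$ of an algebraic stack $\cY$ over $\mathbb{F}_p$ sends a point $y\colon T\to\cY$ to $y\circ F_T$.
    It commutes with all morphisms of stacks and is the identity on $|\cY|$.
    As in \cite{LP25}, we call $\cY$ \textbf{$F$-finite} when $F_\cY$ is locally of finite type and concentrated.

    If $U$ is an affine scheme and $u\colon U\to\cX$ is locally of finite type, then $F_U$ is finite.
    Indeed, $u\circ F_U\cong F_\cX\circ u$ is locally of finite type, hence so is the integral morphism $F_U$ \cite[Tag 06U9]{Stacks}.
    We also recall Kunz's theorem: a Noetherian $\mathbb{F}_p$-scheme is regular exactly when its Frobenius morphism is flat \cite{Kun69}.
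\end{reminder}

The first lemma ensures that $\bR F_\ast$ acts on the categories in Theorem~\ref{thm:main}.
Compare \cite[Proposition 4.5]{LP25}, which is proved using coarse moduli spaces.

\begin{lemma}
    \label{lem:pushforward}
    If $M$ is a coherent sheaf on $\cX$, then $\bR F_\ast M$ is a coherent sheaf in degree zero, supported within $\supp(M)$.
    In particular, $\bR F_\ast$ preserves $D^b_{\coh,Z}(\cX)$ for every closed $Z\subseteq|\cX|$.
\end{lemma}

\begin{proof}
    Choose a smooth surjection $u\colon U\to\cX$ from an affine scheme.
    Put $\cY:=\cX\times_{F,\cX,u}U$, with projections $a\colon\cY\to\cX$ and $b\colon\cY\to U$.
    As $a$ is a base change of $u$, the stack $\cY$ is Noetherian and concentrated.

    The morphism $r:=(u,F_U)\colon U\to\cY$ is finite, flat, and surjective (cf.\ \cite[Lemma 3.2.4]{Ols07}).
    Indeed, applying $U\times_\cX-$ to $r$ gives the relative Frobenius of the smooth morphism of schemes $U\times_\cX U\to U$, which has these properties.
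    By Lemma~\ref{lem:unit_splits}, $a^\ast M$ is a summand of $a^\ast M\otimes r_\ast\cO_U\cong r_\ast u^\ast M$.
    Using flat base change, we find that
    \begin{displaymath}
        u^\ast\bR F_\ast M\cong\bR b_\ast a^\ast M
        \quad\text{is a summand of}\quad
        \bR b_\ast r_\ast u^\ast M\cong(F_U)_\ast u^\ast M.
    \end{displaymath}
    Since $F_U$ is finite, the last object is a coherent sheaf with the same support as $u^\ast M$.
\end{proof}

\begin{lemma}
    \label{lem:generic_splitting}
    Every nonempty reduced closed substack $\cZ\subseteq\cX$ has a nonempty regular open substack $\cV$ such that $\cO_\cV\to F^e_\ast\cO_\cV$ splits for all $e\geq0$.
\end{lemma}

\begin{proof}
    It suffices to find a nonempty open $\cV\subseteq\cZ$ and a finite flat surjection $g\colon V\to\cV$ from a regular affine scheme.
    In that case, $\cV$ is regular by flat descent.
    By Kunz's theorem, $g\circ F_V^e\cong F_\cV^e\circ g$ is also a finite flat surjection.
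    So Lemma~\ref{lem:unit_splits} splits the composite $\cO_\cV\to F^e_\ast\cO_\cV\to F^e_\ast g_\ast\cO_V$, and hence its first map.

    Since $\cZ$ has quasi-finite diagonal, there is a flat, locally quasi-finite surjection $U_0\to\cZ$ from a scheme \cite[Tag 06MF]{Stacks}.
    Choose an integral affine open $U=\Spec(R)$ in $(U_0)_{\mathrm{red}}$.
    The finite $R$-module $F_\ast R$ is generically free, so by Kunz's theorem we may shrink $U$ to be regular.
    The morphism $f\colon U\to\cZ$ is quasi-finite and has open image.
    It is separated because $U$ and the diagonal of $\cZ$ are.
    Apply generic finiteness and generic flatness \cite[Tags 02NW and 052B]{Stacks} on a smooth cover of the reduced stack $f(U)$.
    This gives a nonempty open $\cV'\subseteq f(U)$ such that $U':=f^{-1}(\cV')\to\cV'$ is finite, flat, and surjective.

    It remains to make the source affine.
    Choose $0\neq h\in R$ with $\Spec(R_h)\subseteq U'$.
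    Multiplication by $h$ is an injective endomorphism of the vector bundle $f_\ast\cO_{U'}$, so its determinant $\delta$ is generically invertible.
    Let $\cV\subseteq\cV'$ be the open locus where $\delta$ is invertible.
    Then $h$ is invertible on $V:=f^{-1}(\cV)$.
    Thus $V$ is the principal open subset of $\Spec(R_h)$ defined by $f^\ast\delta$, which is regular and affine.
\end{proof}

\section{Frobenius generation}
\label{sec:frob_gen}

We now prove the factorization described in the introduction and deduce Theorem~\ref{thm:main}.

\subsection{Factorization}
\label{sec:frob_gen_factorization}

Let $\cZ\subseteq\cX$ be a closed substack with ideal $\cI$, and put $Z:=|\cZ|$.
We first check a special case of Deligne's formula \cite{Del66} on $\cX$.

\begin{lemma}
    \label{lem:kills_power}
    If $E\in D^b_{\coh,Z}(\cX)$, then $\colim_n\Hom(\cI^n,E)=0$.
\end{lemma}

\begin{proof}
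    Filtered colimits are exact.
    So it suffices to show that $\colim_n\Ext^k(\cI^n,M)=0$ for all $k$ and all coherent sheaves $M$ supported on $Z$.

    Consider first an ideal $I$ in a Noetherian ring.
    An $I$-power torsion module has an injective resolution by $I$-power torsion modules, since the $I$-power torsion submodule of an injective module is injective \cite[Lemma III.3.2]{Har77}.
    A map from the finitely generated module $I^n$ to any term of this resolution vanishes on $I^m$ for $m\gg n$.
    This settles the affine case.

    In general, choose a smooth hypercovering $U_\bullet\to\cX$ by affine schemes.
    Cohomological descent gives first quadrant spectral sequences
    \begin{displaymath}
        E_1^{a,b}=\Ext^b_{U_a}(\cI^n|_{U_a},M|_{U_a})\Longrightarrow\Ext^{a+b}_\cX(\cI^n,M).
    \end{displaymath}
    By the affine case, the $E_1$-page vanishes in the colimit over $n$.
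\end{proof}

By Reminder~\ref{rem:perfect}\eqref{item:factor}, we can write the quotient map $\cO_\cX\to\cO_\cZ$ as a composite
\begin{equation}
    \label{eq:koszul}
    \cO_\cX\xrightarrow{\ s\ }P\xrightarrow{\ t\ }\cO_\cZ
    \quad\text{with } P\in\Perf_Z(\cX).
\end{equation}

\begin{proposition}
    \label{prop:factorization}
    For all $e\gg0$, the Frobenius map $\cO_\cZ\to F^e_\ast\cO_\cZ$ factors through $\bR F^e_\ast P$ in $D^b_{\coh,Z}(\cX)$.
\end{proposition}

\begin{proof}
    By Lemma~\ref{lem:kills_power}, the restriction of $s$ to $\cI^n$ is zero for some $n\geq1$.
    Hence $s$ factors through a morphism $s'\colon\cO_\cX/\cI^n\to P$.
    The composite $t\circ s'$ is a map of sheaves sending $1$ to $1$, so it is the quotient map $\cO_\cX/\cI^n\to\cO_\cZ$.

    Suppose $p^e\geq n$.
    The inverse image ideal of $\cI$ under $F^e$ is locally generated by $p^e$-th powers of sections of $\cI$, so it lies in $\cI^n$.
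    Therefore $\cO_\cX\to F^e_\ast\cO_\cX$ induces the first map in
    \begin{displaymath}
        \cO_\cZ\longrightarrow F^e_\ast(\cO_\cX/\cI^n)
        \xrightarrow{\bR F^e_\ast s'}\bR F^e_\ast P
        \xrightarrow{\bR F^e_\ast t}F^e_\ast\cO_\cZ.
    \end{displaymath}
    Here $\bR F^e_\ast=F^e_\ast$ on coherent sheaves by Lemma~\ref{lem:pushforward}.
    Since $t\circ s'$ is the quotient map, the composite is the Frobenius map of $\cZ$.
\end{proof}

\subsection{Induction}
\label{sec:frob_gen_induction}

\begin{notation}
    For $Z\subseteq|\cX|$ closed and $e\geq0$, put
    \begin{displaymath}
        \cT_e(Z):=\langle\bR F^e_\ast\Perf_Z(\cX)\rangle.
    \end{displaymath}
    This is contained in $D^b_{\coh,Z}(\cX)$ by Lemma~\ref{lem:pushforward}.
    The projection formula $Q\lotimes\bR F^e_\ast(-)\cong\bR F^e_\ast(\bL(F^e)^\ast Q\lotimes-)$ shows that
    \begin{equation}
        \label{eq:tensor}
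        Q\lotimes\cT_e(Z)\subseteq\cT_e(Z\cap\supp(Q))
        \quad\text{for all } Q\in\Perf(\cX).
    \end{equation}
\end{notation}

\begin{proposition}
    \label{prop:induction}
    For each closed $Z\subseteq|\cX|$, we have $\cT_e(Z)=D^b_{\coh,Z}(\cX)$ for all $e\gg0$.
\end{proposition}

\begin{proof}
    We use Noetherian induction on $Z$, the empty case being trivial.
    Let $i\colon\cZ\to\cX$ be the reduced substack on $Z\neq\varnothing$.
    Choose $j\colon\cV\to\cZ$ as in Lemma~\ref{lem:generic_splitting}, and put $W:=Z\setminus|\cV|$.
    Take any $e$ large enough for both Proposition~\ref{prop:factorization} and the induction hypothesis on $W$.
    Then $\cT:=\cT_e(Z)$ contains $\cT_e(W)=D^b_{\coh,W}(\cX)$.

    We claim that $\cO_\cZ\in\cT$.
    A retraction $F^e_\ast\cO_\cV\to\cO_\cV$ corresponds by adjunction to a map $F^e_\ast\cO_\cZ\to j_\ast\cO_\cV$.
    Its image $N$ is coherent, being a quotient of $F^e_\ast\cO_\cZ$.
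    Consider the composite
    \begin{displaymath}
        \beta\colon\cO_\cZ\longrightarrow F^e_\ast\cO_\cZ\longrightarrow N.
    \end{displaymath}
    It is an isomorphism on $\cV$, so its cone lies in $D^b_{\coh,W}(\cX)\subseteq\cT$.
    By Proposition~\ref{prop:factorization}, it also factors through $\bR F^e_\ast P\in\cT$.
    Thus $\beta$ is both invertible and zero in $D^b_{\coh,Z}(\cX)/\cT$, which proves the claim.

    By \eqref{eq:tensor}, $\cT$ now contains $i_\ast\bL i^\ast Q\cong Q\lotimes\cO_\cZ$ for every $Q\in\Perf(\cX)$.
    Hence $i_\ast\Perf(\cZ)\subseteq\cT$ by Reminder~\ref{rem:perfect}\eqref{item:pullback}.

    Finally, let $M\in\coh(\cZ)$.
    It is perfect on the regular stack $\cV$.
    Reminder~\ref{rem:perfect}\eqref{item:lift}, applied to $\cZ$, gives a triangle
    \begin{displaymath}
        Q\longrightarrow M\oplus M[1]\longrightarrow C\longrightarrow Q[1]
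    \end{displaymath}
    with $Q\in\Perf(\cZ)$ and $C\in D^b_{\coh,W}(\cZ)$.
    Both $i_\ast Q$ and $i_\ast C$ lie in $\cT$, so $i_\ast M$ does too.
    We conclude by \eqref{eq:filtration}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Reminder~\ref{rem:perfect}\eqref{item:generator}, $\Perf_Z(\cX)$ has a classical generator.
    Any such generator $G$ satisfies $\langle\bR F^e_\ast G\rangle=\cT_e(Z)$, because $\bR F^e_\ast$ is a triangulated functor.
    So Proposition~\ref{prop:induction} proves the theorem with $e_0$ depending on $Z$, which is the statement in \cite{LP25}.

    To remove this dependence, choose $e_0$ for the subset $|\cX|$ and let $e\geq e_0$.
    Given $Z$, let $\cZ$ be its reduced substack, take $P$ as in \eqref{eq:koszul}, and let $M\in\coh(\cZ)$.
    With tensor products taken on $\cX$, the composite
    \begin{displaymath}
        M\xrightarrow{s\otimes1}P\lotimes M\xrightarrow{t\otimes1}\cO_\cZ\lotimes M\longrightarrow\cO_\cZ\otimes M=M
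    \end{displaymath}
    is the identity.
    As $M\in\cT_e(|\cX|)$, we have $P\lotimes M\in\cT_e(Z)$ by \eqref{eq:tensor}.
    Hence its summand $M$ lies in $\cT_e(Z)$, and \eqref{eq:filtration} gives $\cT_e(Z)=D^b_{\coh,Z}(\cX)$.
\end{proof}

\begin{remark}
    \label{rmk:iterates}
    Repeatedly removing the open substack of Lemma~\ref{lem:generic_splitting} produces a finite chain of closed subsets $|\cX|=Z_0\supsetneq Z_1\supsetneq\cdots\supsetneq Z_m=\varnothing$.
    For $k<m$, let $n_k$ be the exponent $n$ in the proof of Proposition~\ref{prop:factorization} for the reduced substack on $Z_k$.
    The argument shows that Theorem~\ref{thm:main} holds for any $e_0$ with $p^{e_0}\geq\max_k n_k$.
\end{remark}

\end{document}
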